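\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sym}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf A transfer theorem for the shape-Wilf-equivalence\\[2pt] of partially ordered patterns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Wang and Yan settled a conjecture of Burstein, Han, Kitaev and Zhang by proving that two claw-shaped partially ordered patterns (POPs) are shape-Wilf-equivalent. We show that their theorem is one case of a general principle. For arbitrary sets $A$ and $B$ of patterns of length $n$, a shape-Wilf-equivalence between $A\ominus1$ and $B\oplus1$ persists when a suitable last letter is appended on both sides, and the new equivalence preserves a vector of statistics read along the border of the diagram. Antichains give a refinement of the Wang--Yan theorem, and decreasing chains give a new infinite family of equivalences. We prove that no other POP $A$ satisfies the hypothesis. We also find all POPs without isolated vertices that are equivalent to the claws of Wang and Yan.

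\noindent{\bf Keywords}: pattern avoidance, partially ordered pattern, shape-Wilf-equivalence, transversal.

\noindent{\bf AMS Subject Classifications}: 05A05, 05A19

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$ and let $\Sym_n$ be the set of permutations of $[n]$. An \emph{occurrence} of a pattern $\sigma$ in a permutation $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\sigma$. A permutation \emph{contains} a set $P$ of patterns if it has an occurrence of some member of $P$, and \emph{avoids} $P$ otherwise. For $\pi\in\Sym_n$ and $\sigma\in\Sym_m$, the direct and skew sums are
\[
\pi\oplus\sigma=\pi_1\cdots\pi_n(\sigma_1+n)\cdots(\sigma_m+n),\qquad
\pi\ominus\sigma=(\pi_1+m)\cdots(\pi_n+m)\sigma_1\cdots\sigma_m .
\]
Both are applied to sets elementwise. We put $I_n=12\cdots n$ and $J_n=n\cdots21$, and we identify a pattern with the corresponding one-element set.

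Young diagrams are drawn in English notation, with row $1$ at the top. A \emph{transversal} of a diagram $\lambda$ is a $01$-filling with a single $1$ in each row and in each column. The matrix of a permutation $\sigma$ has its $1$'s in row $\sigma_i$ and column $i$. A transversal contains $\sigma$ if this matrix appears as a submatrix all of whose squares belong to $\lambda$. Let $\Sym_\lambda(P)$ be the set of transversals of $\lambda$ containing no member of $P$. Two sets $P,Q$ are \emph{shape-Wilf-equivalent}, written $P\sim_sQ$, when $|\Sym_\lambda(P)|=|\Sym_\lambda(Q)|$ for all $\lambda$. Two basic results are the following.

\begin{theorem}[{\cite[Proposition 2.2]{BWX}}]\label{thm:BWX}
For $k\ge1$, we have $I_k\sim_sJ_k\sim_sJ_{k-1}\oplus1$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.3]{BWX}, \cite[Theorem 2]{BHKZ}}]\label{thm:sum}
If $P\sim_sQ$, then $P\oplus R\sim_sQ\oplus R$ for every set $R$ of patterns.
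\end{theorem}

A \emph{partially ordered pattern} (POP) of length $k$ is a partial order $\succ$ on $[k]$. We identify it with the set of all $\sigma\in\Sym_k$ such that $\sigma_a>\sigma_b$ whenever $a\succ b$. Thus $\Sym_k$ is the antichain, and single patterns are the chains. The \emph{claws} are the POPs
\[
P_{k,j}=\{\sigma\in\Sym_k:\sigma_j=1\},\qquad Q_{k,j}=\{\sigma\in\Sym_k:\sigma_j=k\}\qquad(1\le j\le k).
\]
Burstein, Han, Kitaev and Zhang placed $k+1$ of them in one class.

\begin{theorem}[{\cite[Theorems 3 and 4]{BHKZ}}]\label{thm:BHKZ}
For $k\ge1$, we have $Q_{k,1}\sim_s\cdots\sim_sQ_{k,k}\sim_sP_{k,k}$. In particular, $\Sym_{k-1}\ominus1\sim_s\Sym_{k-1}\oplus1$.
\end{theorem}

They conjectured that $P_{k,k-1}$ belongs to the same class, and Wang and Yan proved this with an iterative bijection.

\begin{theorem}[\cite{WY}]\label{thm:WY}
For $k\ge3$, we have $P_{k,k-1}\sim_sQ_{k,k}$.
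\end{theorem}

Since then, Biswas \cite{Biswas} has extended the equivalence of the $Q_{k,j}$ to unions of such claws with $j$ running over an arithmetic progression. Biswas, Shankar and Sivasubramanian have studied sums of POPs \cite{BSS} and have completed the classification of the subsets of $\Sym_3$ \cite{BSS1,BSS2}, continuing work of Bloom and Elizalde \cite{BE}. We know of no earlier generalization of Theorem \ref{thm:WY}.

Our aim is to replace the first $k-2$ letters in Theorem \ref{thm:WY} by an arbitrary set of patterns. Throughout, $n\ge1$ and $A,B$ are nonempty subsets of $\Sym_n$. Say that $\sigma$ \emph{starts with} $A$ if $\sigma_1\cdots\sigma_n$ is an occurrence of a member of $A$. For $i,j\ge0$, define
\begin{align*}
V(A)&=\{\sigma\in P_{n+2,\,n+1}:\sigma\text{ starts with }A\},\\
\Lambda_{i,j}(B)&=\{\sigma\in Q_{n+i+j+1,\,n+i+1}:\sigma\text{ starts with }B\},\qquad \Lambda(B)=\Lambda_{0,1}(B).
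\end{align*}
So $V(A)$ is $A\ominus1$ followed by a letter larger than its last letter, and $\Lambda(B)$ is $B\oplus1$ followed by a letter smaller than its last letter. These sets are POPs whenever $A$ and $B$ are.

Let $T$ be a transversal of a diagram $\lambda$ with $m$ rows. List the lattice points of the southeast border of $\lambda$ as $v_0,\ldots,v_{2m}$, from bottom left to top right. Let $T_i$ be the permutation formed by the $1$'s in the rectangle between $v_i$ and the top left corner of $\lambda$. For a set $X$ of patterns, the \emph{$X$-profile} of $T$ is $(q_0,\ldots,q_{2m})$, where $q_i$ counts the entries of $T_i$ that are the last entry of some occurrence of $X$ in $T_i$.

\begin{theorem}\label{thm:main}
If $A\ominus1\sim_sB\oplus1$, then $V(A)\sim_s\Lambda(B)\sim_s\Lambda_{1,0}(B)$. Moreover, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $A\ominus1\sim_sB\oplus1$.
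\item[\rm(b)] For every $\lambda$, the $(A\ominus1)$-profile on $\Sym_\lambda(V(A))$ and the $(B\oplus1)$-profile on $\Sym_\lambda(\Lambda(B))$ have the same distribution.
\end{enumerate}
\end{theorem}

The equivalence $\Lambda(B)\sim_s\Lambda_{1,0}(B)$ needs no hypothesis. It is a case of the following analogue of Theorem \ref{thm:BHKZ}.

\begin{theorem}\label{thm:Lambda}
If $B,B'\subseteq\Sym_n$ satisfy $B\sim_sB'$ and $i+j=i'+j'$, then $\Lambda_{i,j}(B)\sim_s\Lambda_{i',j'}(B')$.
\end{theorem}

For $A=B=\Sym_{k-2}$, condition (a) holds by Theorem \ref{thm:BHKZ}, and Theorem \ref{thm:main} reads $P_{k,k-1}\sim_sQ_{k,k-1}\sim_sQ_{k,k}$. This reproves Theorem \ref{thm:WY}, and (b) refines it. For $A=J_n$ and $B=J_s\oplus I_{n-s}$, condition (a) holds by Theorems \ref{thm:BWX} and \ref{thm:sum}. This gives a new family; see Figure \ref{fig}.

\begin{corollary}\label{cor}
For $1\le s\le n$, we have $V(J_n)\sim_s\Lambda(J_s\oplus I_{n-s})\sim_s\Lambda_{1,0}(J_s\oplus I_{n-s})$.
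\end{corollary}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[thick] (0,4)--(0,3) (0,1.5)--(0.8,0)--(1.6,1.5);
\draw[thick,dotted] (0,3)--(0,1.5);
\foreach \p in {(0,4),(0,3),(0,1.5),(0.8,0),(1.6,1.5)} \fill \p circle (4pt);
\node[left] at (0,4) {$1$}; \node[left] at (0,3) {$2$}; \node[left] at (0,1.5) {$n$};
\node[right] at (0.9,0) {$n+1$}; \node[right] at (1.6,1.5) {$n+2$};
\node at (5.3,2) {$\sim_s$};
\draw[thick] (8,0)--(8,1) (8,2.5)--(8.8,4)--(9.6,2.5);
\draw[thick,dotted] (8,1)--(8,2.5);
\foreach \p in {(8,0),(8,1),(8,2.5),(8.8,4),(9.6,2.5)} \fill \p circle (4pt);
\node[left] at (8,0) {$1$}; \node[left] at (8,1) {$2$}; \node[left] at (8,2.5) {$n$};
\node[right] at (8.9,4) {$n+2$}; \node[right] at (9.6,2.5) {$n+1$};
\end{tikzpicture}
\caption{The POPs $V(J_n)$ and $\Lambda_{1,0}(I_n)$.}\label{fig}
\end{figure}

For instance, $n=2$ shows that $\{3214,4213,4312\}$ is shape-Wilf-equivalent to each of
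\[
\{1243,1342,2341\},\quad\{2143,3142,3241\},\quad\{1234,1324,2314\},\quad\{2134,3124,3214\}.
\]
On square diagrams, this instance is covered by the Wilf classification of triples in \cite{CMS}. Theorem \ref{thm:sum} produces further equivalences from each one above.

The next theorem shows that antichains and decreasing chains are the only POPs to which Theorem \ref{thm:main} applies.

\begin{theorem}\label{thm:POP}
Let $A$ be a POP of length $n$ and let $B\subseteq\Sym_n$ be arbitrary. Conditions {\rm(a)} and {\rm(b)} hold if and only if $A$ is $\Sym_n$ or $J_n$, and $B\sim_sA$.
\end{theorem}

For chains, the restriction remains even when profiles are ignored.

\begin{theorem}\label{thm:chain}
Let $\tau\in\Sym_n$. There is a set $B$ with $V(\tau)\sim_s\Lambda(B)$ if and only if $\tau=J_n$.
\end{theorem}

Finally, we ask whether further POPs join the class in Theorem \ref{thm:WY}. A vertex of a POP is \emph{isolated} if it is comparable with no other vertex.

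\begin{theorem}\label{thm:claw}
Let $k\ge3$. The $2k$ claws of length $k$ form exactly $k-1$ shape-Wilf classes. A POP without isolated vertices is shape-Wilf-equivalent to $Q_{k,k}$ if and only if it is one of $Q_{k,1},\ldots,Q_{k,k},P_{k,k-1},P_{k,k}$. If $k=4$ or $k$ is prime, this holds for all POPs.
\end{theorem}

Two questions are left open. We do not know whether Theorem \ref{thm:chain} extends to all POPs, that is, whether $V(A)\sim_s\Lambda(B)$ alone forces a POP $A$ to be $\Sym_n$ or $J_n$. Nor have we excluded POPs with isolated vertices in Theorem \ref{thm:claw} for composite $k\ge6$.

\section{Proofs}

We express the numbers $|\Sym_\lambda(P)|$ through two matrices $U$ and $D$, and study a third matrix $C$ built from their commutator. Reading a transversal along the border of its diagram is standard; see for example \cite{BE}. The use of the commutator is modelled on the differential posets of Stanley \cite{Stanley} and the dual graded graphs of Fomin \cite{Fomin}. The comparison of the leftmost and the smallest entries of patterns in Section \ref{sec:claw} is akin to the overlaps used by Jedin\'a and Jel\'inek \cite{JJ}.

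\subsection{The matrices $U$, $D$ and $C$}

Let $\eps$ be the empty permutation. For $\pi\in\Sym_h$ with $h\ge1$, let $\pi^-$, $\overline\pi$ and $\underline\pi$ be the patterns obtained by deleting the last, the largest and the smallest entry, respectively. For $\pi\in\Sym_h$ and $y\in[h+1]$, let $\pi\cdot y$ be the permutation with last entry $y$ and $(\pi\cdot y)^-=\pi$. Then
\[
\overline{\pi\cdot y}=\overline\pi\cdot y\ \ (y\le h),\qquad
\overline{\pi\cdot(h+1)}=\pi,\qquad
\underline{\pi\cdot y}=\underline\pi\cdot(y-1)\ \ (y\ge2).
\]

Suppose that $\lambda$ has $m$ rows and admits a transversal. Put $w_i=U$ if the border step from $v_{i-1}$ to $v_i$ goes east, and $w_i=D$ if it goes north. This is a bijection between such diagrams and Dyck words $w_1\cdots w_{2m}$. An east step adds a complete column of $\lambda$ to the rectangle, and a north step removes a complete row from its bottom. Hence
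\begin{equation}\label{eq:walk}
T_0=T_{2m}=\eps,\qquad T_{i-1}=T_i^-\ \text{ if }w_i=U,\qquad T_i=\overline{T_{i-1}}\ \text{ if }w_i=D.
\end{equation}
Conversely, a sequence satisfying \eqref{eq:walk} comes from a unique transversal: the step that appends an entry gives its column, and the step that deletes it gives its row. Every occurrence of a pattern lies in one of the rectangles, so $T$ avoids $P$ exactly when all the $T_i$ do.

Given $P$, define matrices with rows and columns indexed by the $P$-avoiding permutations, including $\eps$. Let $U(\pi,\rho)=1$ if $\rho^-=\pi$, let $D(\pi,\rho)=1$ if $\overline\pi=\rho$, and let all other entries be $0$. Writing $1$ for the identity matrix, put
\[
C=1+DU-UD.
\]
The matrices act on the right on formal sums of permutations. The \emph{weight} of such a sum is the sum of its coefficients. For a product $W$ of copies of $U$, $D$ and $C$, let $\langle W\rangle_P$ be the weight of $\eps W$. By \eqref{eq:walk}, $|\Sym_\lambda(P)|=\langle w_1\cdots w_{2m}\rangle_P$.

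\begin{lemma}\label{lem:inv}
If $P\sim_sP'$, then $\langle W\rangle_P=\langle W\rangle_{P'}$ for every product $W$.
\end{lemma}

\begin{proof}
Let $h$ be the number of factors $U$ minus the number of factors $D$. If $h<0$, both sides vanish. Otherwise $\langle W\rangle_P=\langle WD^h\rangle_P$. Expanding each $C$ writes $WD^h$ as a combination of words with equally many $U$'s and $D$'s, with coefficients independent of $P$. A Dyck word contributes some $|\Sym_\lambda(P)|$, and any other word contributes $0$.
\end{proof}

Call a permutation $\tau$ \emph{critical} if it contains $P$ while $\tau^-$ and $\overline\tau$ both avoid $P$.

\begin{lemma}\label{lem:crit}
The entry $C(\pi,\rho)$ is the number of critical $\tau$ with $\tau^-=\pi$ and $\overline\tau=\rho$.
\end{lemma}

\begin{proof}
The sum $\pi(1+DU)$ consists of the terms $\overline{\pi\cdot y}$ that avoid $P$. The sum $\pi UD$ consists of those for which $\pi\cdot y$ itself avoids $P$. Now subtract.
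\end{proof}

Let $b(\pi)$ be the largest value that is the smallest entry of an occurrence of $A$ in $\pi$, with $b(\pi)=0$ if $\pi$ avoids $A$. For $\sigma\in\Sym_n$, put
\[
\varphi(\sigma)=\overline\sigma\ominus1 .
\]
The map $\varphi$ deletes the largest entry and appends a new smallest one, so $\varphi^{n-1}(\sigma)=J_n$ for all $\sigma\in\Sym_n$.

\begin{lemma}\label{lem:C}
\begin{enumerate}
\item[\rm(i)] For $P=B\oplus1$, we have $\pi C=\pi$ if $\pi$ contains $B$, and $\pi C=0$ otherwise.
\item[\rm(ii)] For $P=A\ominus1$ and $\pi\ne\eps$, we have $\pi C=\sum_{b(\overline\pi)<y\le b(\pi)}\overline\pi\cdot y$. In particular, for $\sigma\in\Sym_n$, we have $\sigma C=\varphi(\sigma)$ if $\sigma\in A$, and $\sigma C=0$ otherwise.
\item[\rm(iii)] If $A\ominus1\sim_sB\oplus1$, then $\varphi(A)\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every occurrence of $P$ in a critical permutation uses both its last and its largest entry. For $P=B\oplus1$ these two entries must coincide, which gives (i). If $\pi$ avoids $A\ominus1$, then $\pi\cdot y$ contains $A\ominus1$ exactly when $y\le b(\pi)$, which gives (ii).

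By (i) and Lemma \ref{lem:inv}, the hypothesis of (iii) implies $\langle U^nC^2\rangle_{A\ominus1}=\langle U^nC\rangle_{A\ominus1}$. By (ii), the right side is $|A|$, and the left side counts the $\sigma\in A$ with $\varphi(\sigma)\in A$.
\end{proof}

\subsection{Cores and tails}

In this subsection, $(X,X^+)$ is one of the pairs
\[
(A\ominus1,\,V(A))\ \text{ with }\varphi(A)\subseteq A,\qquad\text{or}\qquad(B\oplus1,\,\Lambda(B)),
\]
and the matrices are those of $P=X$. We show that one formula counts the $X^+$-avoiding transversals in both cases.

An entry is \emph{marked} if it is the last entry of an occurrence of $X$. A permutation avoids $V(A)$ if and only if each marked entry is followed only by smaller entries. It avoids $\Lambda(B)$ if and only if each marked entry is followed only by larger entries. In either case those later entries are marked as well. So the marked entries of an $X^+$-avoiding permutation form a suffix, which we call the \emph{tail}. The pattern of the other entries avoids $X$ and is called the \emph{core}. The \emph{state} of the permutation is $(\rho,q)$, where $\rho$ is the core and $q$ is the length of the tail.

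\begin{lemma}\label{lem:state}
Let $\pi$ avoid $X^+$ and have state $(\rho,q)$.
\begin{enumerate}
\item[\rm(i)] If $\pi\neq\eps$, then $\pi^-$ has state $(\rho,q-1)$ when $q>0$, and $(\rho^-,0)$ when $q=0$.
\item[\rm(ii)] The number of $X^+$-avoiding permutations $\pi'$ with $\overline{\pi'}=\pi$ and state $(\rho',q')$ is $D(\rho',\rho)$ if $q'=q$, is $C(\rho',\rho)$ if $q'=q+1$, and is $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds because deleting the last entry does not affect the marks of the others. For (ii), we form $\pi'$ by inserting a new largest entry $M$ into $\pi$. Marked entries stay marked.

\noindent{\bf Case 1.} $X=B\oplus1$. The insertion marks no old entry, so $\pi'$ avoids $\Lambda(B)$ exactly when $M$ is unmarked or last. The entry $M$ is unmarked when the entries before it avoid $B$. If $q>0$, then $\rho$ contains $B$, so an unmarked $M$ precedes the tail. The unmarked insertions therefore correspond to the $X$-avoiding $\rho'$ with $\overline{\rho'}=\rho$, and give the states $(\rho',q)$. The entry $M$ can be last and marked exactly when $\pi$ contains $B$, or equivalently when $\rho$ does. This gives the state $(\rho,q+1)$, in agreement with Lemma \ref{lem:C}(i).

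\noindent{\bf Case 2.} $X=A\ominus1$. Now $M$ cannot follow a marked entry. So $\pi'$ consists of a prefix with some pattern $\tau$, where $\overline\tau=\rho$, followed by the old tail. If $\tau$ avoids $X$, then $\pi'$ avoids $V(A)$ and has state $(\tau,q)$.

Suppose that $\tau$ contains $X$, and let $z$ be its first marked entry. Then $z\ne M$, and $z$ is preceded by an occurrence of some $\sigma\in A$ made of entries larger than $z$. This occurrence uses $M$, since $\rho$ avoids $X$. Removing $M$ from it and adding $z$ gives an occurrence of $\varphi(\sigma)\in A$ in $\rho$, whose last and smallest entry is $z$. Hence no entry of $\tau$ after $z$ is smaller than $z$. For $\pi'$ to avoid $V(A)$, the entry $z$ must therefore be last in $\tau$, which means that $\tau$ is critical.

Conversely, let $\tau$ be critical with last entry $z$. If $q>0$, let $z'$ be the first entry of the old tail. We claim that $z>z'$. Otherwise the occurrence of $A$ that marks $z'$ in $\pi$ consists of core entries larger than $z$. They all precede $z$, so $z$ would be marked in $\pi$, which is false. Thus $\pi'$ avoids $V(A)$ and has state $(\tau^-,q+1)$. Lemma \ref{lem:crit} finishes the count.
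\end{proof}

\begin{lemma}\label{lem:formula}
Let $\lambda$ have Dyck word $w_1\cdots w_{2m}$, and let $q_0,\ldots,q_{2m}$ be nonnegative integers with $q_0=q_{2m}=0$. Put
\[
M_i=\begin{cases}
U&\text{if }w_i=U\text{ and }q_i=q_{i-1}=0,\\
1&\text{if }w_i=U\text{ and }q_i=q_{i-1}+1,\\
D&\text{if }w_i=D\text{ and }q_i=q_{i-1},\\
C&\text{if }w_i=D\text{ and }q_i=q_{i-1}-1,\\
0&\text{otherwise.}
\end{cases}
\]
Then exactly $\langle M_1\cdots M_{2m}\rangle_X$ transversals in $\Sym_\lambda(X^+)$ have $X$-profile $(q_0,\ldots,q_{2m})$.
\end{lemma}

\begin{proof}
Choose the sequence \eqref{eq:walk} backwards, starting from $T_{2m}=\eps$. By Lemma \ref{lem:state}, if $T_i$ has state $(\rho,q_i)$, then there are $M_i(\rho',\rho)$ choices for $T_{i-1}$ with state $(\rho',q_{i-1})$. The required number is thus the $(\eps,\eps)$-entry of $M_1\cdots M_{2m}$. If no factor is $0$, then $U$ and $D$ occur equally often, so this entry is $\langle M_1\cdots M_{2m}\rangle_X$.
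\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:Lambda}}

\begin{proof}[Proof of Theorem \ref{thm:Lambda}]
First let $B'=B$. Let $\pi\in\Sym_h$ avoid $\Lambda_{i,j}(B)$. Its \emph{head} is the pattern of its shortest prefix containing $B$, or $\pi$ itself if there is no such prefix. Its \emph{label} is the pair formed by the head and $h$. The label of $\pi$ determines that of $\pi^-$.

Insert a new largest entry after the first $s$ entries of $\pi$, where $0\le s\le h$. If these $s$ entries avoid $B$, the result avoids $\Lambda_{i,j}(B)$, and its label is determined by $s$ and the old label. Otherwise the head contains $B$ and has some length $e\le s$. The result then contains $\Lambda_{i,j}(B)$ exactly when $e+i\le s\le h-j$. So $\min(h-e+1,\,i+j)$ values $s\ge e$ are permitted, and none of them changes the head. Choosing the sequence \eqref{eq:walk} backwards, we conclude that $|\Sym_\lambda(\Lambda_{i,j}(B))|$ depends on $i$ and $j$ only through $i+j$.

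It remains to prove $\Lambda_{c,0}(B)\sim_s\Lambda_{c,0}(B')$, which we do by induction on $c$. The case $c=0$ is Theorem \ref{thm:sum}. Let $B_c$ be the set of permutations of length $n+c$ that start with $B$, so that $\Lambda_{c,0}(B)=B_c\oplus1$. If $B_c\oplus1\sim_sB'_c\oplus1$, then Lemmas \ref{lem:inv} and \ref{lem:formula} give $\Lambda(B_c)\sim_s\Lambda(B'_c)$. By the first part, $\Lambda(B_c)\sim_s\Lambda_{1,0}(B_c)=\Lambda_{c+1,0}(B)$, and likewise for $B'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume (a). By Lemma \ref{lem:C}(iii), Lemma \ref{lem:formula} applies to both pairs. The product $M_1\cdots M_{2m}$ is the same word in both cases, so Lemma \ref{lem:inv} gives (b). Summing over all profiles gives $V(A)\sim_s\Lambda(B)$, and $\Lambda(B)\sim_s\Lambda_{1,0}(B)$ by Theorem \ref{thm:Lambda}. Conversely, the transversals with zero profile in (b) are those of $\Sym_\lambda(A\ominus1)$ and $\Sym_\lambda(B\oplus1)$, so (b) implies (a).
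\end{proof}

\subsection{Proofs of Theorems \ref{thm:POP} and \ref{thm:chain}}

For $B\oplus1$, the matrix $C$ is a projection. We compare this with the powers of $C$ for $A\ominus1$. Suppose that $\varphi(A)\subseteq A$. Then $J_n\in A$, and we may define
\[
\kappa=1+\min\{l\ge0:\varphi^l(1\oplus J_{n-1})\in A\}.
\]

\begin{lemma}\label{lem:long}
Let $\varphi(A)\subseteq A$ and $P=A\ominus1$, and let $\pi\in\Sym_{n+1}$ avoid $P$. Then $\pi C^{2n}$ has weight $\kappa$ if $\underline\pi\in A$, and weight $0$ otherwise.
\end{lemma}

\begin{proof}
We have $b(\pi)\le2$, with equality exactly when $\underline\pi\in A$. By Lemma \ref{lem:C}(ii), the weight in question counts sequences of $2n$ moves of the following kinds:
\begin{enumerate}
\item[(I)] $\pi\to\overline\pi\cdot1$, allowed if $\pi$ contains $A$ and $\overline\pi\notin A$;
\item[(II)] $\pi\to\overline\pi\cdot2$, allowed if $\underline\pi\in A$.
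\end{enumerate}
Move (I) leads to $\tau\ominus1$ with $\tau=\overline\pi\notin A$, so it cannot be followed by (II). This permutation still contains $A$: if an occurrence of $\sigma\in A$ has lost its largest entry, the new last entry completes an occurrence of $\varphi(\sigma)$. So (I) can be repeated exactly when $\varphi(\tau)\notin A$, and it then leads to $\varphi(\tau)\ominus1$. Thus, if $\pi$ contains $A$, one can make $l$ successive moves (I) exactly when $\varphi^t(\overline\pi)\notin A$ for $0\le t<l$. In particular, $l\le n-1$.

Move (II) replaces $\underline\pi$ by $\varphi(\underline\pi)$, so once allowed it can be repeated indefinitely. It retains the smallest entry and appends an entry just above it. After $n$ or more such moves, the permutation is $1\oplus J_n$.

A sequence of $2n$ moves therefore requires $\underline\pi\in A$. It consists of $2n-l$ moves (II), followed by $l$ moves (I) starting from $1\oplus J_n$. The possible values of $l$ are $0,\ldots,\kappa-1$.
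\end{proof}

For $\tau\in\Sym_{n-1}$, let $\beta(\tau)$ be the number of $y$ with $\tau\cdot y\in A$. Put $r=\beta(J_{n-1})$.

\begin{lemma}\label{lem:two}
If $A\ominus1\sim_sB\oplus1$, then
\begin{equation}\label{eq:two}
\kappa r=n\qquad\text{and}\qquad\sum_{y:\ J_{n-1}\cdot y\in A}\beta\bigl(\overline{J_{n-1}\cdot y}\bigr)=r^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $P=B\oplus1$ and $\sigma\in B$, the sum $\sigma U$ has $n$ terms, each fixed by $C$. So if $W$ has $n$ more factors $U$ than $D$, then
\begin{equation}\label{eq:test}
\langle WCUC^{2n}\rangle_P=n\,\langle WC\rangle_P .
\end{equation}
By Lemma \ref{lem:inv}, this also holds for $P=A\ominus1$, which we now consider. We have $\varphi(A)\subseteq A$ by Lemma \ref{lem:C}(iii). For $\sigma\in A$, we have $\sigma U=\sum_{y=2}^{n+1}\sigma\cdot y$, so $\sigma UC^{2n}$ has weight $\kappa\beta(\underline\sigma)$ by Lemma \ref{lem:long}.

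For $W=U^nC^n$, we have $\eps W=\eps WC=|A|\,J_n$, and \eqref{eq:test} gives $\kappa r=n$. For $W=U^nC^nDU$, we have
\[
\eps WC=|A|\sum_{y:\ J_{n-1}\cdot y\in A}\varphi(J_{n-1}\cdot y).
\]
Since $\underline{\varphi(\sigma)}=\overline\sigma$, equation \eqref{eq:test} says that $\kappa$ times the sum in \eqref{eq:two} is $nr=\kappa r^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:POP}]
Suppose first that $A$ is $\Sym_n$ or $J_n$. Then $A\ominus1\sim_sA\oplus1$ by Theorems \ref{thm:BWX} and \ref{thm:BHKZ}, so (a) says that $A\oplus1\sim_sB\oplus1$. This follows from $A\sim_sB$ by Theorem \ref{thm:sum}. It also implies $A\sim_sB$. Indeed, by Lemma \ref{lem:C}(i), replacing each $U$ by $U(1-C)$ in the Dyck word of $\lambda$ turns $|\Sym_\lambda(B\oplus1)|$ into $|\Sym_\lambda(B)|$, and Lemma \ref{lem:inv} applies.

It remains to show that a POP $A\ne\Sym_n$ satisfying (a) equals $J_n$. We have $\varphi(A)\subseteq A$ and $J_n\in A$. Thus $a\succ a'$ implies $a<a'$, and the vertex $1$ is maximal. We claim that
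\begin{equation}\label{eq:shift}
a\succ a'\ \text{ and }\ a'<n\quad\Longrightarrow\quad a+1\succ a'+1 .
\end{equation}
If not, some $\sigma\in A$ has $\sigma_1=n$ and $\sigma_{a+1}<\sigma_{a'+1}$, and then $\varphi(\sigma)$ violates $a\succ a'$.

Since $A$ is not an antichain, \eqref{eq:shift} provides a vertex $s\succ n$. Choose $s$ as large as possible. Then $J_{n-1}\cdot y\in A$ exactly when $y\le n-s$, so $r=n-s$. Also $\beta(\tau)\le\tau_s$ for every $\tau\in\Sym_{n-1}$.

Suppose that $r\ge2$, so that $s\le n-2$. For $y\le r$, we have $\overline{J_{n-1}\cdot y}=J_{n-2}\cdot y$. The $s$-th entry of this permutation is $r$ if $y<r$, and $r-1$ if $y=r$. The sum in \eqref{eq:two} is then at most $r^2-1$, a contradiction.

Hence $r=1$ and $\kappa=n$. It follows that $\varphi^{n-2}(1\oplus J_{n-1})=12\ominus J_{n-2}$ is not in $A$. The only pair of positions in increasing order in this permutation is $(1,2)$, so $1\succ2$. By \eqref{eq:shift}, $1\succ2\succ\cdots\succ n$.
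\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
Corollary \ref{cor} handles $\tau=J_n$. Suppose that $\tau\ne J_n$, so that $\varphi(\tau)\ne\tau$, and that $V(\tau)\sim_s\Lambda(B)$. By Theorem \ref{thm:Lambda}, $V(\tau)$ is equivalent to a set of the form $B'\oplus1$, for which $CUC=CU$ by Lemma \ref{lem:C}(i). Hence, for $P=V(\tau)$,
\begin{equation}\label{eq:CUC}
\langle U^{n+1}CU\rangle_P=\langle U^{n+1}CUC\rangle_P .
\end{equation}
Define $b$ and the marked entries as before, with $A=\{\tau\}$. For a $P$-avoiding $\pi\in\Sym_h$, let $\mu(\pi)$ be its smallest marked entry, or $h+1$ if there is none. Then $\pi\cdot y$ avoids $P$ exactly when $y\le\mu(\pi)$, so $\pi C$ has weight $1+\mu(\overline\pi)-\mu(\pi)$. Thus \eqref{eq:CUC} says that the numbers $\mu(\pi)-\mu(\overline\pi)$ sum to zero over the terms $\pi$ of $\eps U^{n+1}CU$.

By Lemma \ref{lem:crit},
\[
\eps U^{n+1}C=(\tau\ominus1)+\sum_{y=2}^{n+1}\rho_y,\qquad\rho_y=\varphi(\tau)\cdot y .
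\]
The only term of $(\tau\ominus1)U$ is $\tau\ominus J_2$, and it contributes $1-(n+2)$. The terms of $\rho_yU$ are $\pi=\rho_y\cdot z$ for $z\in[n+2]$. Here $\mu(\pi)=z$ if $z\le b(\rho_y)$, and $\mu(\pi)=n+3$ otherwise. Also $\mu(\overline\pi)=1$ if $z=1$ and $\overline{\rho_y}=\tau$, and $\mu(\overline\pi)=n+2$ otherwise. Writing $\chi$ for the indicator of a statement and using $b(\rho_y)\le2$, we obtain
\begin{equation}\label{eq:zero}
-(n+1)+\sum_{y=2}^{n+1}\Bigl((n+2)\chi\bigl(b(\rho_y)=0\bigr)-(n+1)\chi\bigl(b(\rho_y)=2\bigr)+(n+1)\chi\bigl(\overline{\rho_y}=\tau\bigr)\Bigr)=0 .
\end{equation}
So the number of $y$ with $b(\rho_y)=0$ is divisible by $n+1$, and hence is zero. Each $\rho_y$ therefore contains $\tau$, and the occurrence uses the last entry because $\varphi(\tau)\ne\tau$. Taking $y=n+1$ gives $\tau_n=n$, and taking $y=2$ gives $\tau_n\le2$. Thus $\tau=12$, $\rho_2=312$ and $\rho_3=213$. But then the left side of \eqref{eq:zero} is $-3+3-3\ne0$.
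\end{proof}

\subsection{Proof of Theorem \ref{thm:claw}}\label{sec:claw}

\begin{lemma}\label{lem:conn}
A POP of length $m\ge2$ with connected comparability graph consists of at most $(m-1)!$ patterns, with equality only for claws.
\end{lemma}

\begin{proof}
The patterns correspond to the linear extensions of the poset $p$. Choose a vertex $x$ whose removal leaves the graph connected, and a vertex $v$ comparable with $x$. By symmetry, assume $x\succ v$. A linear extension of $p-x$ can be completed in at most $m-1$ ways, and in exactly $m-1$ ways only if $v$ is its lowest element. The bound follows by induction. If equality holds, then $v$ is the minimum of $p$. So $p-v$ has $(m-1)!$ linear extensions and is an antichain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:claw}]
The listed POPs are equivalent by Theorems \ref{thm:BHKZ} and \ref{thm:main}. For $P\subseteq\Sym_k$, Lemma \ref{lem:crit} shows that $\langle U^{k-1}C^2\rangle_P$ counts the pairs $(\sigma,\tau)\in P\times P$ with $\overline\sigma=\tau^-$. Let $P=P_{k,j}$ with $j<k$. A partner $\tau$ exists exactly when the largest entry of $\sigma$ is to the right of position $j$. There are $(k-j)(k-2)!$ such $\sigma$, each with $k-1$ partners. The count is therefore $(k-j)(k-1)!$. By Lemma \ref{lem:inv}, the claws $P_{k,1},\ldots,P_{k,k-1}$ are pairwise inequivalent, so the claws form $k-1$ classes.

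Now let $p$ be a POP with $p\sim_sQ_{k,k}$. Square diagrams show that $p$ has length $k$ and consists of $(k-1)!$ patterns. An isolated vertex would make this number divisible by $k$, which is impossible if $k=4$ or $k$ is prime. So assume that the connected components of $p$ have sizes $k_1,\ldots,k_c\ge2$. By Lemma \ref{lem:conn},
\[
(k-1)!\le\frac{k!}{k_1\cdots k_c},\qquad\text{that is,}\qquad k_1\cdots k_c\le k_1+\cdots+k_c .
\]
Hence $c=1$, or $c=2$ and $k_1=k_2=2$. If $c=1$, then $p$ is a claw by Lemma \ref{lem:conn}, and the first paragraph applies.

In the remaining case, complementation reduces the twelve possible POPs to six. A direct count gives the following numbers of avoiding permutations in $\Sym_5$.
\[
\begin{array}{c|c|c|c|c|c}
1\succ2&1\succ2&1\succ3&1\succ3&1\succ4&1\succ4\\
3\succ4&4\succ3&2\succ4&4\succ2&2\succ3&3\succ2\\ \hline
50&50&52&52&53&50
\end{array}
\]
For $Q_{4,4}$ the number is $3!\cdot3^2=54$, since each entry after the third can be appended in three ways. So this case does not occur.
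\end{proof}

\end{document}
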